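\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title[Infinitely many contractible periodic orbits]{Infinitely many contractible periodic orbits on non-aspherical manifolds with positive first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed non-aspherical manifold having a finite cover with positive first Betti number. We prove that a Tonelli Hamiltonian on $T^*M$, twisted by a weakly exact form, has infinitely many contractible periodic orbits on every energy level above the Ma\~n\'e critical value. In particular, every Finsler metric on $M$ has infinitely many contractible closed geodesics. One case is left out, and it cannot occur when the higher homotopy groups of $M$ are finitely generated.
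\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected $n$-manifold $M$ with universal cover $X$ and fundamental group $\Gamma$. A closed two-form $\sigma$ on $M$ and a Tonelli Hamiltonian $H:T^*M\to\mathbb R$ determine a flow by means of the symplectic form $dp\wedge dq+\pi^*\sigma$. We call a periodic orbit \emph{contractible} if it lifts to a periodic orbit in $T^*X$. Orbits are counted by their images in $T^*M$, so iterates are not new orbits.

Asselle and Benedetti \cite{AB} extended the theorem of Lusternik and Fet \cite{LF} to these flows: if $M$ is not aspherical, there is one contractible periodic orbit at almost every energy above $\max_q\min_pH(q,p)$. Our aim is to pass from one orbit to infinitely many, with no non-degeneracy assumption. We suppose that $\sigma$ is \emph{weakly exact}, that is, its lift $\widetilde\sigma$ to $X$ is exact. We work above the Ma\~n\'e critical value
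\[
c(H,\sigma):=\inf_{d\vartheta=\widetilde\sigma}\ \sup_{q\in X}\widetilde H(q,-\vartheta_q).
\]

Call $M$ \emph{exceptional} if the ring $H^*(X;\Q)$ is generated by one element of positive degree and some deck transformation multiplies this element by a number other than $\pm1$. This is impossible if the groups $\pi_j(M)$, $j\geq2$, are finitely generated. We do not know whether exceptional closed manifolds exist.

\begin{theorem}\label{main}
Suppose that $M$ is neither aspherical nor exceptional and that some finite cover of $M$ has positive first Betti number. If $\sigma$ is weakly exact, then $H^{-1}(k)$ carries infinitely many contractible periodic orbits for every $k>c(H,\sigma)$.
\end{theorem}

\begin{corollary}
Every Riemannian or Finsler metric on such a manifold has infinitely many contractible closed geodesics. This applies to $S^l\times N$ for every $l\geq2$ and every closed manifold $N$ with $b_1(N)>0$.
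\end{corollary}

Flat tori show that aspherical manifolds must be excluded. Katok's metrics \cite{Kat} show that some hypothesis on $\Gamma$ is needed.

For finite $\Gamma$, the existence of infinitely many closed geodesics of a Riemannian metric was settled recently \cite{OAI,CDZ}. Those proofs use the reversal of loops, which is not a symmetry of our problem; for the Finsler case see \cite{DX}. For infinite $\Gamma$, results such as \cite{BH,CM} do not produce contractible geodesics. Infinitely many contractible ones are known to exist when the space of contractible loops has unbounded Betti numbers, as for many connected sums \cite{GM,PP}, and, by an observation of Gromov, when the word problem in $\Gamma$ is unsolvable. Neither criterion covers the product of a sphere with a hyperbolic surface.

Our proof compares two estimates on cancellations in equivariant Morse theory, with coefficients twisted by a homomorphism $\Gamma\to\Z$. Assuming that there are finitely many orbits, we first find a non-nilpotent class $\Theta$ for the Chas--Sullivan product. If no cancellation occurred near the critical level of $\Theta^j$, then in a large cyclic cover $\Theta^j$ would split into two classes, each missing a point. Taking $p$-th powers shows that this is impossible. On the other hand, Smith theory shows that cancellations are rare.

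The use of Smith theory at successive scales comes from \cite{CGG,OAI,CDZ}, where it relies on a uniform bound for the lifetime of homology classes of sublevel sets. We have no such bound for a general infinite $\Gamma$. We replace it with twisted coefficients extending those of Albers, Frauenfelder and Oancea \cite{AFO} in one case, and with an action of the Weyl algebra in the other. The filtered loop product and the slope of $\Theta$ are taken from \cite{GH,HR}.

The theorem falls short of the natural conjecture, which would assume only that $\Gamma$ is infinite and $M$ is not aspherical. It also says nothing about energies $k\leq c(H,\sigma)$.

Section \ref{s2} collects the Morse theory that we need. In Section \ref{s3} we reduce to the case in which $H^*(X;\Q)$ has one generator. Section \ref{s4} produces cancellations. Sections \ref{s5} and \ref{s6} conclude the proof for a generator of even and of odd degree, respectively.

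\section{The length filtration}\label{s2}

Choose a primitive $\vartheta$ of $\widetilde\sigma$ with $\sup\widetilde H(q,-\vartheta_q)<k$. Then
\[
F(q,v):=\max\{p(v)\mid \widetilde H(q,p)\leq k\}+\vartheta_q(v)
\]
is a Finsler metric on $X$, uniformly equivalent to the lift of a Riemannian metric. Its geodesics are the projections of the orbits of energy $k$. Deck transformations change $F$ by exact forms, so the length $\ell$ of closed curves is $\Gamma$-invariant.

Let $\Lambda X$ be the free loop space of $X$, and let $\Lambda:=\Lambda X/\Gamma$ be the space of contractible loops in $M$. A superscript $t$ denotes the subset $\{\ell<t\}$. Reparametrization identifies $\Lambda^t$, up to homotopy, with the sublevel set $\{S_k<t\}$ of the free-period action. There the period is bounded, because $S_{k'}\geq0$ for $c(H,\sigma)<k'<k$. The Palais--Smale condition thus holds at positive levels \cite[Theorem 2.6]{AB}, and the usual Morse theory of closed geodesics applies. In particular, broken geodesics give finite models of the regular sublevel sets, equivariantly for any finite group of rotations.

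\emph{From now on we assume that there are only finitely many contractible periodic orbits of energy $k$.} This property passes to finite covers, which we take freely. So we suppose that $M$ is oriented and fix an epimorphism $\Gamma\to\Z$.

Up to $\Gamma$, there are finitely many prime closed geodesics $c_i$ in $X$, with lengths $\ell_i$ and mean indices $\mu_i$. By the iteration theory of Bott and Gromoll--Meyer \cite{Bo,GM}, the local homology of the circle of $c_i^m$ has dimension bounded independently of $m$ and of the field. It is supported in the degrees $j$ with
\begin{equation}\label{index}
|j-m\mu_i|\leq n.
\end{equation}
Hence the Betti numbers of $\Lambda$ are bounded in high degrees. If $\mu_i>0$, we call $a_i:=\ell_i/\mu_i$ the \emph{slope} of $c_i$ and of its iterates.

\begin{lemma}\label{conn}
For every $N$ there is $t$ such that the homology and cohomology of $(\Lambda X,\Lambda^tX)$, with any local coefficients, vanish up to degree $N$.
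\end{lemma}

\begin{proof}
Critical circles are null-homotopic in $\Lambda X$. By \eqref{index}, it suffices to show that geodesics of mean index zero have no local homology over any field. This is the argument of Bangert and Klingenberg \cite[Theorem 3]{BK}, which involves only compact families of loops.

Suppose that such a geodesic $c$ has a local class $z\neq0$, and take the degree $j$ of $z$ maximal. If $m$ has no divisor in a certain finite set of integers larger than one, iteration is an isomorphism from the local homology of $c$ to that of $c^m$. Long geodesics have no local homology in degree $j+1$. So, after replacing $c$ by an iterate, the $m$-th iterate of $z$ is non-zero in $H_j(\Lambda X,\Lambda^{m\ell(c)}X)$ for all these $m$. But $\Lambda X$ is connected and contains loops shorter than $c$, and then \cite[Theorem 2]{BK} says that this iterate vanishes for one of these $m$.
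\end{proof}

\section{The cohomology of the universal cover}\label{s3}

The first lemma is in the spirit of the work of Bieri and Groves on tensor powers \cite{BG}.

\begin{lemma}\label{helly}
$H_*(X;\F)$ is finite-dimensional for every prime field $\F$.
\end{lemma}

\begin{proof}
Otherwise let $e+1$ be the first degree in which it is not. Integration over the circle sends $\alpha\in H^{e+1}(X)$ to a class $\bar\alpha\in H^e(\Lambda X)$. By the Serre spectral sequence, the restrictions of these classes to $\Omega X$ span an infinite-dimensional space.

Take $t$ from Lemma \ref{conn} with $N=(n+1)e$. Cover $X$ by open sets $U_0,\dots,U_n$ whose components have uniformly bounded diameter. For a component $c$, let $Y_c\subset\Lambda^tX$ consist of the loops based in $c$. They lie in a translate of a fixed finite subcomplex. Hence the condition $\bar\alpha|_{Y_c}=0$ has codimension at most $\mu$, with $\mu$ independent of $c$.

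Choose $(\mu+1)$-dimensional spaces $V_0,\dots,V_n$ of classes $\bar\alpha$ which are jointly independent on a finite connected $e$-dimensional complex $K\to\Omega X$. Extend this map multiplicatively to $\Omega\Sigma K$. There the classes are primitive, and in characteristic $p$ their $p$-th powers vanish. So they generate a tensor product $\mathcal B_0\otimes\dots\otimes\mathcal B_n$, where $\mathcal B_i$ is a polynomial, truncated polynomial or exterior algebra on $V_i$.

For each component $c$ of $U_i$ pick $0\neq\alpha_c\in V_i$ vanishing on $Y_c$. In the derived category of sheaves on $\Lambda X$ set
\[
\mathcal G_c:=\operatorname{fib}(\alpha_c:\F\to\F[e]),\qquad
\mathcal E_i:=\operatorname{cone}\Big(\bigoplus\nolimits_c\mathcal G_c\to\F\Big).
\]
The cohomology sheaves of $\mathcal E_i$ are locally constant and lie in degrees $[-e,0]$. The map $\F\to\mathcal E_i$ vanishes on each $Y_c$, because $\mathcal G_c\to\F$ has a section there. Therefore the product $\F\to\bigotimes_i\mathcal E_i$ vanishes on $\Lambda^tX$, and hence on $\Lambda X$ by the choice of $t$. Since $\Omega\Sigma K$ has finite type, the product still vanishes there if we keep only a suitable finite set of components.

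There is a homogeneous $0\neq\eta_i\in\mathcal B_i$ divisible by all the remaining $\alpha_c\in V_i$: their product in the polynomial case, and the top class otherwise. On $\Omega\Sigma K$ the class $\eta_i$ factors through $\F\to\mathcal E_i$. Thus $\eta_0\cdots\eta_n=0$, a contradiction.
\end{proof}

\begin{lemma}\label{fg}
$H_*(X;\mathcal O)$ is finitely generated over some ring $\mathcal O=\Z[1/N]$, and $X$ is not rationally acyclic.
\end{lemma}

\begin{proof}
Assume that $H_i(X;\mathcal O)$ is finitely generated for $i<j$. If the trivial $\mathcal O\Gamma$-module is of type $FP_s$, so is every module which is finitely generated over $\mathcal O$. Applying this inductively to the finite free complex $C_*(X)$, we see that all such modules are of type $FP_j$.

By the Serre spectral sequence, $H_i(\Lambda X;\mathcal O)$ for $i<j-1$ and the cokernel of $H_{j-1}(\Lambda X;\mathcal O)\to H_j(X;\mathcal O)$ are finitely generated over $\mathcal O$. By Lemma \ref{conn}, $H_*(\Lambda X)$ is computed in these degrees by a finite free complex. It follows that $H_{j-1}(\Lambda X;\mathcal O)$, and hence $H_j(X;\mathcal O)$, is finitely generated over $\mathcal O\Gamma$.

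The torsion-free quotient of $H_j(X;\mathcal O)$ has finite rank by Lemma \ref{helly}. After inverting the denominators of the matrices of generators of $\Gamma$ and their inverses, it is finitely generated over $\mathcal O$, hence finitely presented over $\mathcal O\Gamma$. The torsion submodule is then finitely generated. So it has finite exponent, and it is finite by Lemma \ref{helly}. This completes the induction.

If $X$ is rationally acyclic, nothing has been inverted and $\widetilde H_*(X;\Z)$ is finite. The spectral sequence $H^i(\Gamma;H^j(X;\Z\Gamma))\Rightarrow H_c^{i+j}(X)$ then shows that $H^n(\Gamma;\Z\Gamma)\to H^n_c(X)=\Z$ is non-zero. Thus $H^n(\Gamma;\F_q\Gamma)\neq0$ for every prime $q$. The complex $C^*(X;\F_q\Gamma)$ has the free cohomology modules $H^j(X;\F_q)\otimes\F_q\Gamma$, so it splits. Hence $H^{n+j}_c(X;\F_q)$ contains $H^n(\Gamma;\F_q\Gamma)\otimes H^j(X;\F_q)$. This forces $H^j(X;\F_q)=0$ for all $j>0$ and all $q$, and $M$ would be aspherical.
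\end{proof}

Fix an odd prime $p\nmid N$ and write $\Z_p=\Z/p$. The Tate construction $Y^{\mathrm t}$ of a complex $Y$ of $\F_p[\Gamma\times\Z_p]$-modules is a dg module over $\F_p[u^{\pm1}][\Gamma]$. We compute its ranks over the graded field $\F_p[u^{\pm1}]$. Put
\[
P:=C_*(X;\F_p),\qquad \mathsf h(Y):=H_*(P\otimes_\Gamma Y),\qquad I:=P^*\otimes\F_p[u^{\pm1}].
\]
Derived maps $Y\to I$ correspond to functionals on $\mathsf h(Y)$. Both $H_*(I)$ and $\mathsf h(I)$ are finite-dimensional. We need a quantitative form of the classical ghost lemma.

\begin{lemma}\label{ghost}
Let $Y_0\to\dots\to Y_w\to T$ be maps of such dg modules. Suppose that each $\mathsf h(Y_{i-1})\to\mathsf h(Y_i)$ has rank at most $\rho$, and that $T$ has a filtration of length $w$ whose quotients are finite sums of shifts of $I$. Then the rank of $H_*(Y_0)\to H_*(T)$ is bounded in terms of $w$, $\rho$ and $I$.
\end{lemma}

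\begin{proof}
Let $T'\to T\to T''$ be the last step of the filtration. The map $Y_{w-1}\to T''$ factors through a sum $S$ of at most $\rho$ shifts of $I$. For $i<w$ let $Y'_i$ be the fibre of $Y_i\to S$. Passing to the $Y_i'$ changes all ranks by bounded amounts, and $Y'_{w-1}\to T$ lifts to $T'$. We conclude by induction on $w$.
\end{proof}

\begin{proposition}\label{mono}
$H^*(X;\Q)=\Q[x]/(x^{r+1})$ for some $r\geq1$.
\end{proposition}

\begin{proof}
Take $w:=2n+1$ and $p>wn$. We show that $b_e:=\dim H_e(\Lambda X;\F_p)$ is bounded. By Lemma \ref{fg} the rational Betti numbers are then bounded too, and the theorem of Vigu\'e-Poirrier and Sullivan \cite{VS} gives the claim.

The minimal Adams--Hilton model of $C_*(\Omega X;\F_p)$ has finitely many generators, all of positive degree, so its automorphism group is finite. Its Hochschild homology is $H_*(\Lambda X;\F_p)$ \cite{Go}. We may therefore assume that $\Gamma$ acts trivially on the homology of $\mathcal C:=C_*(\Lambda X;\F_p)$.

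We use the analogues of Seidel's equivariant product \cite{Se} and of its dual. The space of $p$-tuples of loops with a common base point embeds in both $(\Lambda X)^p$ and $\Lambda X$, each time as the transverse preimage of the diagonal of $X^p$. With $\nu:=(p-1)n$, the Gysin maps give $(\Gamma\times\Z_p)$-equivariant maps
\[
\mathcal C^{\otimes p}[-\nu]\longrightarrow\mathcal C\longrightarrow\mathcal C^{\otimes p}[\nu].
\]
Their composition is the cap product with the push-forward $\delta\in H^*_{\Z_p}(X^p)$ of the Euler class of the diagonal. In Tate cohomology $\delta$ is a combination of classes $\alpha^{\otimes p}$, and the coefficient of $1$ is a unit times $u^\nu$. Thus $\langle\zeta^{\otimes p},\delta\cap z^{\otimes p}\rangle$ is a fixed unit times $\langle\zeta,z\rangle$ for $z\in H_e$ and $\zeta\in H^e$. Writing $\tau$ for homological truncation, we conclude that the induced map
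\begin{equation}\label{comp}
((\tau_{\geq e}\mathcal C)^{\otimes p})^{\mathrm t}\longrightarrow((\tau_{\leq e}\mathcal C)^{\otimes p})^{\mathrm t}
\end{equation}
has rank at least $b_e$.

For degree reasons \eqref{comp} factors through $Y_0\to\dots\to Y_w$, where
\[
Y_i:=(\tau_{[\alpha_i,\beta_i]}\mathcal C)^{\mathrm t},\qquad \alpha_i=pe-\nu-in,\qquad\beta_i=pe+\nu+(w-i)n.
\]
The functor $Y\mapsto(Y^{\otimes p})^{\mathrm t}$ is exact \cite[III.1]{NS}, and $p(e-2n-1)+\nu<\alpha_w$. Hence the last map lifts to $T:=((\tau_{[e-2n,e]}\mathcal C)^{\otimes p})^{\mathrm t}$. The map $T\to T\otimes P^*$ is injective in homology, and its target has a filtration as in Lemma \ref{ghost}.

Since $P$ lies in degrees $[0,n]$, the map
\[
P\otimes_\Gamma\tau_{[\alpha_{i-1},\beta_{i-1}]}\mathcal C\to P\otimes_\Gamma\tau_{[\alpha_i,\beta_i]}\mathcal C
\]
factors through $\tau_{[\alpha_{i-1},\beta_{i-1}]}(P\otimes_\Gamma\mathcal C)$. The homology of this complex has dimension bounded independently of $e$, because $(X\times\Lambda X)/\Gamma$ fibres over $\Lambda$ with fibre $X$. Lemma \ref{ghost} now bounds $b_e$.
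\end{proof}

\section{A non-nilpotent class forces cancellations}\label{s4}

Let $l$ be the degree of $x$. As $M$ is not exceptional, we may assume that $\Gamma$ fixes $x$. The highest rational homotopy group of $X$ has degree $D+1$, where $D=l-1$ for odd $l$ and $D=(r+1)l-2$ for even $l$. By obstruction theory, the evaluation $\pi_{D+1}(\operatorname{Map}(M,M),\mathrm{id})\to\pi_{D+1}(M)$ is rationally onto. We obtain a based family of sections
\begin{equation}\label{bubble}
M\times S^D\longrightarrow\Lambda
\end{equation}
of the evaluation map. It defines a class $\Theta$ of even degree $D$ in the Chas--Sullivan algebra $\HH_*:=H_{*+n}(\Lambda)$ \cite{CS}.

From now on $p$ is a large prime, and constants denoted by $C$ do not depend on it. The restriction of $\Theta$ to $H_*(\Omega X;\F_p)$ is not nilpotent. Indeed, the multiplicative Eilenberg--Moore spectral sequence collapses, as it does over $\Q$, and on its second page the classes of degree $jD$ are spanned by the $j$-th power of the class of degree $D$. For even $l$ we shall replace $\Theta$ by a fixed power, so we write $d$ for its degree.

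The minimax values $\ell(\Theta^j)$ over $\F_p$ are subadditive. Put
\[
a:=\inf_j\frac{\ell(\Theta^j)}{dj},\qquad R:=(4n+2)\max_ia_i,\qquad J_j:=(adj-R,\ adj+R).
\]
By \eqref{index}, $a$ is one of the slopes $a_i$, and $\ell(\Theta^j)\in J_j$ for large $j$. Endpoints of intervals are tacitly moved to nearby regular values.

If $l$ is even, set $Z:=\Lambda$ and $[\Theta^j]:=\Theta^j$. If $l$ is odd, set $Z:=(\Lambda X\times X)/\Gamma$. Then $\mathrm{pr}:Z\to\Lambda$ is a $p$-local $S^l$-fibration with a section, and we set $[\Theta^j]:=\mathrm{pr}^!\Theta^j$. The map $\mathrm{pr}^!$ has a left inverse compatible with sublevel sets and covers. Local homology in $Z$ satisfies \eqref{index} with $2n$ in place of $n$.

Each torsion element of $\Gamma$ fixes a closed geodesic of $X$, so $\Gamma$ has no $p$-torsion. Hence $p$-fold iteration identifies $Z^t$ with the fixed set of $\Z_p\subset S^1$ in $Z^{pt}$. Our coefficients will be $\F_p$ or the local system $\K:=\F_p(z)$ defined by $\Gamma\to\Z$.

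Fix $\lambda>1$ with $\lambda^2$ smaller than every ratio $a_i/a_{i'}>1$. A \emph{window} is an interval $(s,t)$ with $s$ large and $t\leq\lambda^2s$. In a window, different slopes contribute to widely separated ranges of degrees. Let $C(s,t)$ be the truncation of $C_*(Z^t,Z^s)$ to the range of the slope $a$. We write
\begin{itemize}
\item $H(s,t)$ for its homology;
\item $A(s,t)$ for the homology of its homotopy fixed points under $\Z_p$;
\item $\widehat A(s,t):=A(s,t)[u^{-1}]$ for its Tate homology.
\end{itemize}
The Tate cohomology $\widehat H^*(\Z_p)$ is generated by $u^{\pm1}$ and an exterior class $\theta$.

\begin{lemma}\label{smith}
Iteration induces $H(s,t)\otimes\widehat H^*(\Z_p)\cong\widehat A(ps,pt)$, naturally in the window. Moreover, the part of $C_*(Z^{pt},Z^{ps})$ with slopes at most $a$ injects into the whole in Tate homology.
\end{lemma}

\begin{proof}
Smith localization gives such an isomorphism for the untruncated complexes. For any slope $a'$, the degrees belonging to slopes at most $a'$ define an equivariant subcomplex at the level $(ps,pt)$. Map its Tate homology to $H_*(Z^t,Z^s)\otimes\widehat H^*(\Z_p)$ and project to the degrees belonging to the same slopes. This is compatible with exact sequences of triples. It is an isomorphism if there is only one critical value, because localization respects critical circles. So it is always an isomorphism. Apply this to $a$ and to the next smaller slope, and take the quotient.
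\end{proof}

Call $j$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item $J_j$ contains no multiple of any $p\ell_i$.
\item Over $\F_p$, the class $[\Theta^j]$ has a representative in $H_*(Z^{adj+R})$ whose image in $H(J_j)$ is the transfer of a Borel homology class of $C(J_j)$.
\end{enumerate}
Under (1), Borel homology equals $A$ for all subintervals of $J_j$. A critical value $T\in J_j=(s,t)$ is \emph{cancelling} if the connecting map $A(T^-,T^+)\to A(s,T^-)$ is non-zero over $\K$. Here $T^\pm$ are regular values adjacent to $T$.

\begin{proposition}\label{pin}
If $j$ is admissible and large, $J_j$ contains a cancelling value.
\end{proposition}

\begin{proof}
Suppose not. The infinite cyclic cover is trivial near each critical circle, so its local groups are free over $\F_p[z^{\pm1}]$. Inductively, all connecting maps vanish on this cover and its group $A(J_j)$ is free. Hence this group surjects onto the one with coefficients $\F_p$. Thus $\Theta^j$ has a representative $\Phi\in H_*(\Lambda^{adj+R})$ whose relative class in $J_j$ is the projection of a class $\widehat\Phi$ on the infinite cyclic cover.

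Write $\HH(s,t)$ for $H_{*+n}(\Lambda^t,\Lambda^s;\F_p)$, on $M$ or on a cover. On finite covers the loop product is a graded commutative pairing
\begin{equation}\label{prod}
\HH(t-\delta,t)\otimes\HH(t'-\delta,t')\longrightarrow\HH(t+t'-\delta,t+t'),
\end{equation}
and restriction to the loops $\Omega_o$ based at a point $o$ takes it to the Pontryagin product \cite{GH}. Since there are finitely many slopes, there is $\gamma>0$ such that, for large $e$,
\begin{equation}\label{gap}
\HH_e(s,t)\ \text{ does not depend on }s\in[(a-\gamma)e,\ ae-R].
\end{equation}
Set $t_i:=p^i(adj+R)$ and $\delta_i:=\gamma p^idj$. By \eqref{gap} we regard $\widehat\Phi$ as a class in $\HH(t_0-\delta_0,t_0)$.

In a finite cyclic cover the transfer of $\Phi$ is the sum of the translates of the image of $\widehat\Phi$. Split this sum into two consecutive halves, $\zeta_0+\zeta_0'$. As $\widehat\Phi$ has compact support, in a large enough cover there are points $o$ and $o'$ at which $\zeta_0$ and $\zeta_0'$, respectively, restrict to zero.

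Suppose that $\zeta_i\in\HH(t_i-\delta_i,t_i)$ is given. By \eqref{gap}, its $p$-th power in $\HH(t_{i+1}-\delta_i,t_{i+1})$ lifts uniquely to a class $\zeta_{i+1}\in\HH(t_{i+1}-\delta_{i+1},t_{i+1})$. Define $\zeta_i'$ in the same way. Since $p$-th powers are additive, $\zeta_i+\zeta_i'$ is the transfer of $\Phi^{p^i}$.

We claim that $\zeta_i$ restricts to zero in $H_*(\Omega_o^{t_i},\Omega_o^{t_i-\delta_i/p})$. If this holds for $i$, the restriction of $\zeta_i$ is represented below $t_i-\delta_i/p$. Its $p$-th power is then represented below $t_{i+1}-\delta_i=t_{i+1}-\delta_{i+1}/p$, which is the claim for $i+1$. The same holds for $\zeta_i'$ at $o'$.

Conjugation by paths moves base points within the fixed cover at a bounded cost in length. So there is $c$, independent of $i$, such that the class of $\Phi^{p^i}$ in $\HH(t_i+c-\delta_i/p,\ t_i+c)$ restricts to zero at every point of $M$. Cover $M$ by $m$ balls. By the Gysin sequence, after enlarging $c$, this class can be represented by loops based outside any chosen one of them. Its $m$-th power under \eqref{prod} therefore vanishes. We obtain
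\[
adjmp^i\ \leq\ \ell(\Theta^{jmp^i})\ \leq\ m(t_i+c)-\delta_i/p.
\]
Dividing by $p^i$ and letting $i\to\infty$ gives $\gamma dj\leq mpR$, which fails for large $j$.
\end{proof}

\section{Contractible orbits for a generator of even degree}\label{s5}

Let $l$ be even. Replace $\Theta$ by a power so that $a_id>R+1$ for all slopes. Then take $p\equiv1\pmod l$ with $p\min\ell_i>d\max a_i+R+1$.

\begin{lemma}\label{adm}
The set of admissible integers is infinite and has bounded gaps.
\end{lemma}

\begin{proof}
In the spectral sequence of $X\to M\to B\Gamma$ we have $0=d(x^{r+1})=(r+1)x^r\,dx$. So $x$ extends to $M$. By Leray--Hirsch, $H_i(\Gamma;\Q)=0$ for $i>n-rl$.

Write $d=iD$ and let $\psi$ be the double iteration of loops. Then $\psi_*\Theta=2^i\Theta$. The rational homology of $\Lambda X$ is a subquotient of $H_*(X)\otimes H_*(\Omega X)$. Hence $\Gamma$ acts on it unipotently, and the eigenvalue $2^{i-1}$ of $\psi_*$ occurs only in degrees at most $rl+(i-1)D$.

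The Euler class acts trivially on the reduced group $\widetilde H^{S^1}_*(\Lambda X;\Q)$ \cite{VB}. So the transfer from this group to $H_{*+1}(\Lambda X;\Q)$ is injective, and it halves the eigenvalues of $\psi_*$. It follows that the eigenvalue $2^i$ does not occur in $H^{S^1}_{n+d}(\Lambda;\Q)$. By the Gysin sequence, $\Theta$ is a transfer from $S^1$-equivariant homology. For large $p$ it is therefore a $\Z_p$-transfer over $\F_p$.

Take a cycle for $\Theta^m$ at level $adm+R$ and multiply a loop by it at each of the $p$ times in $\Z_p\subset S^1$. This is a $\Z_p$-equivariant chain operation whose underlying map is multiplication by $\Theta^{pm}$. So, for $j=1+pm$, the class $\Theta^j$ is a transfer in $\Lambda^t$ with $t=adj+O(1)$.

Let $s=adj-R$. The norm of this Borel class of $(\Lambda^t,\Lambda^s)$ defines an element of $A(s,t)$, which vanishes in $\widehat A(s,t)$ by Lemma \ref{smith}. So it is the norm of a Borel class of $C(s,t)$. For degree reasons the latter comes from $C(J_j)$. This gives (2) for large $m$.

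Condition (1) holds if $adm$ is within $1/p$ of $\ell_i\Z$ for every $i$. Such $m$ occur with bounded gaps.
\end{proof}

We now build a twisted cohomology of bounded rank. Let $\widehat\Z_p$ denote the $p$-adic integers. There is a simply connected $p$-complete space $Y$ with $H^*(Y;\widehat\Z_p)=\widehat\Z_p[x]$, $|x|=l$ \cite{Su}. For large $p$ our class $x$ is induced by a map $M\to Y$.

We have $H^*(\Lambda Y;\widehat\Z_p)=\widehat\Z_p[x]\otimes\Lambda(\eta)$, and rotation of loops acts by $x^i\mapsto ix^{i-1}\eta$. So the reduced $S^1$-equivariant cohomology of $\Lambda Y$ lies in odd degrees and surjects onto $H^{\mathrm{odd}}(\Lambda Y)$. Choose reduced cocycles $\omega_i$ on the Borel space lifting $x^{i-1}\eta$, $i\geq1$. As there is no even cohomology, we can solve
\[
d\omega+\omega\cup\omega=0,\qquad\omega=\sum\nolimits_i\epsilon_i\omega_i+\text{higher terms},
\]
monomial by monomial, in formal variables $\epsilon_i$ of degree $2-il$.

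Use the differential $d+\omega\,\cup$ on cochains with coefficients in $\K[[\epsilon]]$. By homological perturbation, the twisted cohomology of $\Lambda^t$ is computed by a complex $H^*(\Lambda^t;\K)[[\epsilon]]$. Let $\varrho(t)$ be the dimension of its cohomology over the fraction field $\mathbb L$ of $\K[[\epsilon]]$. Likewise, twisted $\Z_p$-Borel cohomology is computed by a finite free complex over $\K[u][[\epsilon]]$. Extending scalars, we get an $\mathbb L[[u]]$-module $\mathcal A(t)$. Specializing $\epsilon$ can only increase the dimension of cohomology.

\begin{lemma}\label{bounded}
The function $\varrho$ is bounded.
\end{lemma}

\begin{proof}
We may set $\epsilon_i=0$ for $i\geq2$ and invert $\epsilon_1$. Take a sphere $S^l\to M$ on which $x$ is non-zero modulo $p$. Over an open subset $U$ of a ball in $M$, attaching its sweep-out to loops gives a map
\[
\Lambda^t|_U\times S^{l-1}\longrightarrow\Lambda^{t+c}|_U,
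\]
through which the inclusion factors up to homotopy. The pull-back of $\eta$ is non-zero on $S^{l-1}$, so multiplication by it is exact on the cohomology of the source. The source is therefore acyclic for the twisted differential, and the inclusion induces zero.

By Mayer--Vietoris over a finite cover by balls, $\Lambda^t\to\Lambda^{t+c'}$ induces zero for some $c'$ independent of $t$. Hence $\varrho(t)\leq\dim H^*(\Lambda^{t+c'},\Lambda^t;\K)$, which is bounded.
\end{proof}

\begin{lemma}\label{free}
We have $\varrho(pt)\geq\varrho(t)$. If equality holds, $\mathcal A(pt)$ is torsion-free.
\end{lemma}

\begin{proof}
The cone of $u$ computes the twisted cohomology of $\Lambda^{pt}\times_{\Z_p}S^1$, which has dimension at most $2\varrho(pt)$. So it suffices to show that $\mathcal A(pt)$ has rank at least $2\varrho(t)$. By localization, this rank can be computed on the fixed part $\Lambda^t\times B\Z_p$.

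There the twisting cochain is pulled back from a solution $\omega'$ on $\Lambda Y\times B\Z_p$. We transport it to the tensor product of the two cochain algebras by the multiplicative shuffle map. The reduced odd cohomology of this product, over $\widehat\Z_p$, is spanned by the classes $\omega_iu^j$. The lowest term in the difference of two solutions is an odd cocycle. Hence, monomial by monomial, $\omega'$ is gauge equivalent to the solution obtained from $\omega|_{\Lambda Y}$ by a substitution $\epsilon_i\mapsto\epsilon_i'\in\widehat\Z_p[u][[\epsilon]]$.

Since $H^*(B\Z_p;\F_p)$ is free of rank two over $\F_p[u]$, the complex of the fixed part consists of two copies of a specialization of the complex defining $\varrho(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for even $l$]
Let $\varrho$ attain its maximum on an interval $I$ of regular values. By Lemma \ref{free}, $\mathcal A(t)$ is torsion-free for all regular $t\in p^iI$, $i\geq1$. By Lemma \ref{adm}, these intervals contain $J_j$ for arbitrarily large admissible $j$.

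Within $J_j$ the restriction maps between the modules $\mathcal A(t)$ become isomorphisms when $u$ is inverted, so they are injective. The twisted Borel cohomology of $J_j$ thus has dimension equal to the sum of the local dimensions.

The local dimensions are the untwisted ones. Indeed, the $\Z_p$-Borel space of a neighbourhood of a critical circle is homotopy equivalent to a circle. Its map to $(\Lambda Y)_{hS^1}$ factors through the classifying space of the finite isotropy group, so it is null-homotopic.

Setting $\epsilon=0$, we see that the untwisted Borel cohomology of $J_j$ over $\K$ also has this maximal dimension. So $J_j$ has no cancelling value, contradicting Proposition \ref{pin}.
\end{proof}

\section{Contractible orbits for a generator of odd degree}\label{s6}

Let $l$ be odd, so that $d=D=l-1$. The fibration $B:=(X\times X)/\Gamma\to M$ has the diagonal section. Hence $x$ extends to $B$ and defines a map from $B$ to the $p$-local sphere $S^l$. This gives an $S^1$-equivariant map $Z\to\Lambda S^l$. Recall that $H^*(\Lambda S^l;\F_p)$ has the basis $y^{(i)},xy^{(i)}$, where $y^{(i)}$ are the divided powers of a class $y$ of degree $D$. Rotation sends $xy^{(i-1)}$ to $iy^{(i)}$.

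\subsection{The Weyl algebra}
On $H_*(Z)$ consider the rotation operator $\Delta$, the cap products with $x$ and $y=[\Delta,x]$, the operator $\Theta$ which attaches the loops \eqref{bubble}, and $\xi:=[\Delta,\Theta]$. Brackets are graded commutators. Since $y$ is additive under concatenation, we can scale $x$ so that $[y,\Theta]=1$.

By Leray--Hirsch, $y$ is injective on rational homology in degrees above $n+l$. From $y\Delta[\Theta^j]=j\Delta[\Theta^{j-1}]$ we get $\Delta\Theta=\Delta\Theta^2=0$ over $\Q$, and so over $\F_p$ for large $p$. The Batalin--Vilkovisky identity \cite{CS}, whose homotopies preserve length, then gives $[\xi,\Theta]=0$ and $\Delta[\Theta^j]=0$ for all $j$. By the Jacobi identity,
\begin{equation}\label{weyl}
[y,\Theta]=[\xi,x]=1,\qquad y^p=0,
\end{equation}
and the other brackets among $x,y,\xi,\Theta$ vanish.

In particular $\Delta(x[\Theta^{j+1}])=(j+1)[\Theta^j]$. For degree reasons $x[\Theta^{j+1}]$ is represented below $adj+R$, and $\Delta$ factors through the transfer. So every large $j\not\equiv-1\pmod p$ satisfies (2). The non-admissible integers thus have density at most $C/p$.

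From now on the coefficients are $\K$. Put
\[
\alpha(s):=\lceil s/a\rceil+2n+5,\qquad\beta(t):=\lfloor t/a\rfloor-2n-5.
\]
For $\alpha(s)-2\leq j\leq\beta(t)+2$, the space $W_j:=H_j(s,t)$ does not depend on the window, and $\dim W_j\leq C$. The operators above shift windows by at most a constant $c$. So they act on $W=\bigoplus_jW_j$ in high degrees and satisfy \eqref{weyl} there.

Set $\Delta_0:=\xi y$ and $\Delta':=\Delta-\Delta_0$. The operator $\Delta'$ commutes with $x,y,\xi,\Theta$. By \eqref{weyl},
\[
W=\bigoplus_{0\leq i<p}\big(\Theta^iU\oplus x\Theta^iU\big),\qquad U:=\ker y\cap\ker\xi,
\]
and $\Delta_0(x\Theta^iv)=i\Theta^{i-1}v$ for $v\in U$. Consequently
\begin{equation}\label{spots}
Q:=H(W,\Delta)=\langle x,\Theta^{p-1}\rangle\otimes H(U,\Delta'),
\end{equation}
and $Q$ has dimension at most $C$ in any $p$ consecutive degrees. Also, the operator $E:=[\Delta_0,x\Theta]=\Theta y+\xi x$ acts as $i+1$ on $\Theta^iU$ and as $i$ on $x\Theta^iU$.

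\subsection{The Tate filtration}
Let $\mathcal F_j\subset\widehat A(s,t)$ be the image of the Tate homology of $\tau_{\geq j}C(s,t)$. The associated spectral sequence starts from $H(s,t)\otimes\widehat H^*(\Z_p)$. Its differentials raise the degree in $H(s,t)$, and the first one is $u\Delta$. We call the others \emph{higher} differentials. Ranks are taken over $\K[u^{\pm1}]$ and divided by two, to account for $\theta$.

Let $S_i:=p^iS_0$ with $S_0$ large, and let $I_i:=(S_i,\lambda S_i)$.

\begin{lemma}\label{rare}
The rank of $\Delta'$ in the degrees between $\alpha(S_i)$ and $\beta(\lambda S_i)$ is $o(S_i)$. For fixed $c'$, so is the total rank of the higher differentials of the window $p(I_i+c')$.
\end{lemma}

\begin{proof}
Call these ranks $\rho_i$ and $h_i$, and let $w_i:=\dim H(I_i)$. Lemma \ref{smith} and \eqref{spots} give
\[
w_i=(w_{i+1}-2\rho_{i+1})/p-2h_i+O(1).
\]
Divide by $p^i$, sum over $i$, and use that $w_i/p^i$ is bounded.
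\end{proof}

By Lemma \ref{smith} we regard $\mathcal F$ as a filtration of $V(J):=H(J)\otimes\widehat H^*(\Z_p)$.

\begin{lemma}\label{shift}
The operators $\Delta_0$ and $x\Theta$ send $\mathcal F_jV(J)$ to $\mathcal F_{j-1}V(J+c)$.
\end{lemma}

\begin{proof}
Attaching the loops \eqref{bubble} at $p$ equally spaced times is an equivariant map $Z\times(S^D)^p\to Z$. In Tate homology, $[S^D]^{\otimes p}$ is a unit times the class of the diagonal. Hence $\Theta$ sends $\mathcal F_j$ to $\mathcal F_{j+pD}$.

Evaluation at the same times pulls $x^{\otimes p}$ back to an equivariant class of degree $pl$ on $\Lambda S^l$. On $p$-fold iterates it restricts to a unit times $x$. The homology of rotation on $H^*(\Lambda S^l;\F_p)$ lies in the degrees $ipD$ and $ipD+1$, and $pl<2pD$. So in Tate cohomology this class comes from the truncation of the cochains to degrees at most $pD+1$. Hence $x$ sends $\mathcal F_j$ to $\mathcal F_{j-pD-1}$.

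The residual circle $S^1/\Z_p$ preserves $\mathcal F$ and acts on $V(J)$ by $\Delta\pm\partial/\partial\theta$. Its brackets with $\Theta$ and $x$ are $\xi$ and $y$. These two operators therefore satisfy the same two estimates, and the lemma follows.
\end{proof}

\subsection{A monotone quantity}
For $(s,t)\subset I_i$ away from the endpoints, let $r_j$ be the rank of
\[
\Delta:H_j(S_i,t)\longrightarrow H_{j+1}(s,\lambda S_i),
\]
and put $r(s,t):=\sum_jr_j$. This map factors through $\Delta$ on $H(s,t)$, so $\dim H_j(s,t)-r_j-r_{j-1}\geq0$. For $\alpha(s)\leq j<\beta(t)$ this number is $\dim Q_j$.

Fix $L$, independent of $p$, such that $\alpha(s)<\beta(s+L)$. If $t\geq s+L$, the sums of these numbers over $j<\alpha(s)$ and over $j\geq\beta(t)$ depend only on $s$ and on $t$, respectively. Call them $\varepsilon^-(s)$ and $\varepsilon^+(t)$. Then $0\leq\varepsilon^\pm\leq C$ and
\begin{equation}\label{ends}
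\dim H(s,t)-2r(s,t)=\varepsilon^-(s)+\varepsilon^+(t)+\sum_{\alpha(s)\leq j<\beta(t)}\dim Q_j.
\end{equation}
Finally, let $\nu(t)\geq0$ be the total rank of the differentials of the window $(s,t)$ starting in degrees at least $\beta(t)$, minus $\sum_{j\geq\beta(t)}r_j$. This also depends only on $t$.

\begin{lemma}\label{gain}
If $T$ is a cancelling value, then $\nu(T^-)\geq1$.
\end{lemma}

\begin{proof}
The connecting map into $A(s,T^-)$ stays non-zero when $s$ is decreased. Its image is killed by $u$, since $u$ vanishes near a free critical circle. The image also lies in degrees greater than $\beta(T^-)$. In these degrees, the kernel of $u$ comes from differentials starting in degrees at least $\beta(T^-)$.

If $\nu(T^-)=0$, all these differentials are given by $u\Delta$, and their images inject into $W$. Then this part of the kernel of $u$ injects into $A(s,T^+)$, and the connecting map is zero.
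\end{proof}

\begin{proposition}\label{ineq}
Put $t=s+L$. For all $s\in I_i$ outside a set of relative measure at most $C/p+o(1)$,
\[
\varepsilon^-(s)+\varepsilon^+(t)+2\nu(pt)\ \leq\ \varepsilon^-(ps)+\varepsilon^+(pt).
\]
\end{proposition}

\begin{proof}
Write $\alpha=\alpha(ps)$, $\beta=\beta(pt)$ and $q:=\sum_{\alpha\leq j<\beta}\dim Q_j$. By \eqref{spots} and Lemma \ref{rare}, after discarding a set of the allowed size we may assume the following.
\begin{enumerate}
\item[(a)] $Q_{\alpha-1}=Q_{\beta-1}=0$.
\item[(b)] $\Delta'$ vanishes on $W$ in the range of degrees of the window $(s,t)$.
\item[(c)] No higher differential of the windows $p(I_i+mc)$, $0\leq m\leq2p$, starts or ends in $[\alpha,\beta)$.
\end{enumerate}
By (c), the quotients $\mathcal F_\alpha/\mathcal F_\beta$ of the spaces $V(I_i+mc)$ are all identified with one space $\bar Q$ of dimension $q$. By (a) and Lemma \ref{shift}, $\Delta_0$ and $x\Theta$ act on $\bar Q$.

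Let $h:=x\Theta E^{p-2}$. On $W$ we have $1-[\Delta_0,h]=1-E^{p-1}$, the projection onto $xU\oplus\Theta^{p-1}U$. The corresponding map $V(I_i)\to V(I_i+2pc)$ thus has rank at most $CS_i/p+O(1)$. The sum of its ranks on disjoint subquotients is no larger. Discarding another set of relative measure $C/p+o(1)$, we may assume that $[\Delta_0,h]=1$ on $\bar Q$. Then $\Delta_0$ has rank at least $q/2$ on $\bar Q$.

In the spectral sequence of $(ps,pt)$, let $q_1$ and $q_2$ be the total ranks of the higher differentials starting and ending in $[\alpha,\beta)$, respectively. By (c), no differential is counted twice. The complexes $C(pS_i,pt)$ and $C(ps,pt)$ agree in degrees at least $\alpha$. Hence the image of $\mathcal F_\alpha V(S_i,t)$ in $\bar Q$ has codimension at most $q_1$. Dually, the map from $\bar Q$ to the corresponding subquotient of $V(s,\lambda S_i+c)$ has kernel of dimension at most $q_2$. By (b) we may compute $r(s,t)$ with $\Delta_0$ in place of $\Delta$. Therefore
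\[
r(s,t)\geq q/2-q_1-q_2.
\]

On the other hand, Lemma \ref{smith} and a count of the differentials give
\[
\dim H(s,t)\leq\dim H(ps,pt)-2\big(r(ps,pt)+\nu(pt)+q_1+q_2\big).
\]
Combining the two inequalities, we find
\[
\dim H(s,t)-2r(s,t)+2\nu(pt)\leq\dim H(ps,pt)-2r(ps,pt)-q.
\]
Now apply \eqref{ends} to both windows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for odd $l$]
By Proposition \ref{pin}, the cancelling values have a lower density in $\mathbb R_+$ which is positive and independent of the large prime $p$. The critical values form finitely many arithmetic progressions. So the density of those lying within $\delta$ of another one tends to zero with $\delta$. By Lemma \ref{gain}, there is $c_0>0$, independent of $p$, such that $\nu\geq1$ on a subset of $I_i$ of relative measure at least $c_0$, for all large $i$.

Let $e_i$ be the mean of $\varepsilon^-+\varepsilon^+$ over $I_i$. Integrating Proposition \ref{ineq} gives
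\[
e_{i+1}\ \geq\ e_i+2c_0-C/p-o(1).
\]
If $p>C/c_0$, then $e_i\to\infty$. This contradicts the bound on $\varepsilon^\pm$.
\end{proof}

\begin{thebibliography}{CGG}

\bibitem[AFO]{AFO} P. Albers, U. Frauenfelder, A. Oancea, \emph{Local systems on the free loop space and finiteness of the Hofer--Zehnder capacity}, Math. Ann. 367 (2017).
\bibitem[AB]{AB} L. Asselle, G. Benedetti, \emph{The Lusternik--Fet theorem for autonomous Tonelli Hamiltonian systems on twisted cotangent bundles}, J. Topol. Anal. 8 (2016).
\bibitem[BH]{BH} V. Bangert, N. Hingston, \emph{Closed geodesics on manifolds with infinite abelian fundamental group}, J. Differential Geom. 19 (1984).
\bibitem[BK]{BK} V. Bangert, W. Klingenberg, \emph{Homology generated by iterated closed geodesics}, Topology 22 (1983).
\bibitem[BG]{BG} R. Bieri, J. R. J. Groves, \emph{Tensor powers of modules over finitely generated abelian groups}, J. Algebra 97 (1985).
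\bibitem[Bo]{Bo} R. Bott, \emph{On the iteration of closed geodesics and the Sturm intersection theory}, Comm. Pure Appl. Math. 9 (1956).
\bibitem[CS]{CS} M. Chas, D. Sullivan, \emph{String topology}, arXiv:math/9911159.
\bibitem[CDZ]{CDZ} Z. Chen, S. Deng, H. Zhang, \emph{Infinitely many closed geodesics on manifolds with finite fundamental group}, arXiv:2612.19995.
\bibitem[CGG]{CGG} E. \c Cineli, V. Ginzburg, B. G\"urel, \emph{Closed orbits of dynamically convex Reeb flows: towards HZ- and multiplicity conjectures}, preprint (2024).
\bibitem[CM]{CM} G. Contreras, M. Mazzucchelli, \emph{Closed geodesics and the first Betti number}, arXiv:2407.02995.
\bibitem[DX]{DX} H. Duan, D. Xie, \emph{Closed geodesics and the growth of free loop homology}, arXiv:2612.43137.
\bibitem[Go]{Go} T. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985).
\bibitem[GH]{GH} M. Goresky, N. Hingston, \emph{Loop products and closed geodesics}, Duke Math. J. 150 (2009).
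\bibitem[GM]{GM} D. Gromoll, W. Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. 3 (1969).
\bibitem[HR]{HR} N. Hingston, H.-B. Rademacher, \emph{Resonance for loop homology of spheres}, J. Differential Geom. 93 (2013).
\bibitem[Kat]{Kat} A. Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Izv. Akad. Nauk SSSR 37 (1973).
\bibitem[LF]{LF} L. Lusternik, A. Fet, \emph{Variational problems on closed manifolds}, Dokl. Akad. Nauk SSSR 81 (1951).
\bibitem[NS]{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem[OAI]{OAI} OpenAI, \emph{Infinitely many closed geodesic images on every Riemannian sphere}, preprint (2026), github.com/openai/math.
\bibitem[PP]{PP} G. Paternain, J. Petean, \emph{On the growth rate of contractible closed geodesics on reducible manifolds}, arXiv:math/0308059.
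\bibitem[Se]{Se} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. 25 (2015).
\bibitem[Su]{Su} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974).
\bibitem[VB]{VB} M. Vigu\'e-Poirrier, D. Burghelea, \emph{A model for cyclic homology and algebraic $K$-theory of $1$-connected topological spaces}, J. Differential Geom. 22 (1985).
\bibitem[VS]{VS} M. Vigu\'e-Poirrier, D. Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. 11 (1976).

\end{thebibliography}

\end{document}
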